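\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\oqt}{(\frac{-1,-1}{F})}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mychar}{\operatorname{char}}
\newcommand{\paper}[1]{{\it #1}}

\begin{document}

\title[Existence of maximal subgroups]{On the existence of maximal
subgroups in the multiplicative group of a division algebra}
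\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazrat and Wadsworth found strong restrictions on a noncommutative
division algebra $D$, finite dimensional over its center, whose
multiplicative group $D^*$ has no maximal subgroup. We give a short
and elementary proof of a stronger statement: $D^*$ always has a
maximal subgroup. The proof embeds $D^*$ densely in $\GL_n(K)$, for
a splitting field $K$ with a suitable absolute value.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a noncommutative division ring of finite dimension over
its center $F$. An infinite group need not have a maximal subgroup,
as the multiplicative group of the complex numbers shows. So,
although much has been written on the structure of maximal subgroups
of $D^*$ (see the survey \cite{HMM}), their existence requires proof.
Akbari and Mahdavi-Hezavehi \cite{AM} obtained a normal maximal
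subgroup when $F$ has a discrete valuation, and Keshavarzipour and
Mahdavi-Hezavehi \cite{KM} dealt with many algebras of prime power
degree. The real quaternions have no normal maximal subgroup, but
non-normal ones were found in \cite{M} (by an argument credited to
C.~Ohn) and in \cite{AEKG}.

The strongest general result known to us is the main theorem of
Hazrat and Wadsworth \cite{HW}, stated as Cor.~\ref{hw} below. It
shows that an algebra without maximal subgroups would yield a
noncyclic division algebra of prime degree; the question is still
described in these terms in \cite{Kh1}. Their proof has two parts.
The first studies the abelian quotients of $D^*$, using the
Merkurjev--Suslin theorem and theorems of Albert and Merkurjev on
generators of the Brauer group. The second constructs a maximal
subgroup for the quaternions over a euclidean field, by spherical
geometry in the presence of infinitesimals.

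In this note both parts are replaced by one argument, which is the
same in every degree and characteristic. We choose an absolute value
on a splitting field $K$ of $D$ in such a way that $F$ is dense
in~$K$. Then $D^*$ is dense in $\GL_n(K)$. This group has an
open maximal subgroup, and its intersection with $D^*$ is maximal
in~$D^*$.

The ingredients have well-known antecedents. Prop.~\ref{gln}(ii) is a
version for $\GL_n$ of Tits' theorem on open subgroups of isotropic
simple groups over valued fields (see \cite{P}). Lemma~\ref{dense} is
a standard type of density argument; compare \cite{AB}, where
quaternion groups are used as dense subgroups of $\SL_2(\Q_p)$.
Lemma~\ref{schur} is Schur's argument \cite{S} on prime divisors of
the values of a polynomial. For finitely generated fields,
Prop.~\ref{absvalue} is contained in Cassels' embedding theorem
\cite{C} and the proof of Prop.~2.7 in \cite{RR}. Also, Khanh
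\cite{Kh2} has recently used elementary matrices over completions to
find an abelian maximal subgroup in a particular algebra of
degree~$6$. What appears to be new here is that these ideas combine to
settle the existence question for every~$D$.

Section~\ref{open} treats $\GL_n(K)$ and dense subgroups, and
Section~\ref{values} constructs the absolute value. In
Section~\ref{mainsec} we put these together to prove:

\begin{theorem}\label{main}
If $D$ is a noncommutative division ring of finite dimension over its
center, then $D^*$ has a maximal subgroup.
\end{theorem}

This contains the whole of the theorem of Hazrat and Wadsworth, for it
shows that no algebra satisfies their hypothesis. (Noncommutativity is
a standing assumption in \cite{HW} as well.)

\begin{corollary}[{\cite[Th.~1]{HW}}]\label{hw}
Let $D$ be as in Th.~\ref{main}, with center $F$. If there were no
maximal subgroup in $D^*$, the following would hold.
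\begin{enumerate}
\item[(i)] For $\deg(D)$ even: $F$ is euclidean, hence of
characteristic $0$, the group $F^{*2}$ is divisible, and
$D\cong\oqt\otimes_F E$ for a division algebra $E$ of odd degree
greater than $1$.
\item[(ii)] For $\deg(D)$ odd: $F^*$ is divisible, and $\mychar(F)$
is a prime not dividing $\deg(D)$.
\item[(iii)] Some odd prime divides $\deg(D)$. Every such prime $p$
satisfies $[F(\mu_p):F]\ge 4$, hence $p\ge5$, and noncyclic algebras
of degree $p$ generate the $p$-torsion subgroup of $\Br(F)$.
\end{enumerate}
\end{corollary}

Maximal subgroups are understood to be proper. An {\it absolute value}
on a field $K$ always means a nontrivial nonarchimedean absolute value
$|\cdot|\colon K\to\R_{\ge0}$. It need not be discrete, and $K$ need
not be complete. Besides linear algebra and field theory, the proof
uses only the following textbook facts (see \cite[\S\S13, 15]{L} and
\cite[Ch.~II, \S4]{N}).
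\begin{enumerate}
\item[(A)] A finite ring without zero divisors is commutative
(Wedderburn).
\item[(B)] A division algebra $D$ of degree $n$ with center $F$ has a
maximal subfield $K$ separable over $F$, and
$D\otimes_F K\cong M_n(K)$.
\item[(C)] Over a complete discrete valuation ring, a simple root of a
polynomial in the residue field lifts to a root in the ring (Hensel).
The absolute value of a complete field extends to its algebraic
closure.
\end{enumerate}

\section{Open maximal subgroups}\label{open}

We begin by showing how maximality passes to a dense subgroup.

\begin{lemma}\label{dense}
Let $A$ be a dense subgroup of a topological group $G$. If $U$ is a
maximal subgroup of $G$ which is open, then $A\cap U$ is a maximal
subgroup of $A$.
\end{lemma}

\begin{proof}
Every coset of $U$ is open and therefore meets $A$. As $U\ne G$, it
follows that $A\cap U\ne A$. Now let $H$ be a subgroup with
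$A\cap U\subsetneqq H\subseteq A$. Since $U$ is open, $A\cap U$ is
dense in $U$. So the closure of $H$ is a subgroup of $G$ containing
$U$ and an element outside $U$. Hence $H$ is dense in $G$. Given
$x\in A$, we can thus find $h\in H\cap xU$. Then
$x^{-1}h\in A\cap U\subseteq H$, so $x\in H$. Therefore $H=A$.
\end{proof}

Let $K$ be a field with an absolute value. Write
$$
V\ =\ \{c\in K\mid |c|\le1\}\qquad\text{and}\qquad
\Gamma\ =\ |K^*|\ \subseteq\ \R_{>0}
$$
for its valuation ring and value group, and $\Gamma^m$ for the group
of $m$-th powers in~$\Gamma$. Give $M_n(K)$ the product topology. Then
$\GL_n(K)$ is open in $M_n(K)$ and is a topological group. The
subgroup
$$
\GL_n(V)\ =\ \{g\in M_n(V)\mid |\det g|=1\}
$$
is open, and hence so is every subgroup containing it. We identify
$K^*$ with the group of scalar matrices. For $i\ne j$, let $e_{ij}(c)$
be the elementary matrix with $c$ in position $(i,j)$.

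\begin{proposition}\label{gln}
For $n\ge2$, the group $G=\GL_n(K)$ has an open maximal subgroup. More
precisely:
\begin{enumerate}
\item[(i)] If $\Gamma\ne\Gamma^n$, then $G$ has an open normal
subgroup of prime index.
\item[(ii)] If $\Gamma=\Gamma^n$, then the open subgroup
$U=K^*\GL_n(V)$ is maximal and not normal.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\Gamma\ne\Gamma^p$ for some prime $p$ dividing $n$. A
hyperplane in the $\Z/p\Z$-vector space $\Gamma/\Gamma^p$ gives a
subgroup of index $p$ in $\Gamma$. Its inverse image under the
epimorphism $g\mapsto|\det g|$ is normal of index $p$ in $G$ and
contains $\GL_n(V)$.

(ii) An element of $U$ of determinant $1$ has all its entries in $V$.
So if $|c|>1$, then $e_{12}(c)\notin U$, although it is conjugate to
$e_{12}(1)\in U$. Thus $U$ is proper and not normal.

Let $H$ be a subgroup of $G$ properly containing $U$, and take
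$g\in H\setminus U$. Permute the rows and columns of $g$ to bring an
entry of largest absolute value to position $(1,1)$. The rest of the
first row and column can then be cleared by multiplying on the left
and right by matrices $e_{ij}(c)$ with $c\in V$. Repeat this on the
remaining block. All the multipliers lie in $\GL_n(V)\subseteq U$, so
we arrive at a matrix
$$
d\ =\ \diag(d_1,\ldots,d_n)\ \in\ H\setminus U.
$$
The $|d_i|$ are not all equal, since otherwise $d\in d_1\GL_n(V)$.
Choose $i,j$ so that $\lambda=d_i/d_j$ has $|\lambda|>1$. For any
$c\in K$ there is a positive integer $m$ with $\lambda^{-m}c\in V$,
and then
$$
e_{ij}(c)\ =\ d^m\,e_{ij}(\lambda^{-m}c)\,d^{-m}\ \in\ H.
$$
Conjugating by permutation matrices, we see that $H$ contains all
elementary matrices, and hence contains $\SL_n(K)$. Finally,
$\det(U)=K^{*n}V^*=K^*$ because $\Gamma=\Gamma^n$. Therefore $H=G$.
\end{proof}

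\section{Absolute values on a separable extension}\label{values}

This section supplies the absolute value to which Prop.~\ref{gln} will
be applied.

\begin{proposition}\label{absvalue}
Let $F$ be a field which is not algebraic over a finite field, and let
$K$ be a finite separable extension of $F$. Then $K$ has an absolute
value for which $F$ is dense in $K$.
\end{proposition}

We first need a lemma on roots of polynomials.

\begin{lemma}\label{schur}
Let $R$ be $\Z$ or a polynomial ring $k_0[t]$ over a field $k_0$, and
let $k$ be its field of fractions. Every nonconstant separable
polynomial $f\in k[X]$ has a root in the $\pi$-adic completion $k_\pi$
of $k$, for some prime element $\pi$ of $R$.
\end{lemma}

\begin{proof}
We may assume that $f\in R[X]$ and that $c=f(0)$ is nonzero. Since $f$
is separable, there are $r,s\in R[X]$ and a nonzero $d\in R$ with
\begin{equation}\label{bezout}
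rf+sf'\ =\ d.
\end{equation}
Expanding $f(cdY)$ gives
$$
f(cdY)\ =\ c\,q(Y),\qquad\text{where $q\in 1+dR[Y]$ is nonconstant.}
$$
Take for $y\in R$ a large integer or a high power of $t$, so that
$q(y)$ is neither zero nor a unit. Let $\pi$ be a prime factor of
$q(y)$, and put $x=cdy$. Then $\pi\mid f(x)$. Since
$q(y)\equiv1\pmod d$, we have $\pi\nmid d$, so $\pi\nmid f'(x)$ by
\eqref{bezout}. Thus $x$ is a simple root of $f$ modulo $\pi$, and (C)
gives a root in $k_\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{absvalue}]
Let $T$ be a transcendence basis of $F$ over its prime field $P$, and
put $k=P(T)$. If $T$ is empty, then $k=\Q$ by the hypothesis on $F$.
Otherwise $k=k_0(t)$, where $t\in T$ and $k_0=P(T\setminus\{t\})$. In
both cases Lemma~\ref{schur} applies to $k$, and $K$ is algebraic
over~$k$.

Write $K=F(a)$. We may assume that $a$ is separable over $k$. Indeed,
in characteristic $p>0$ some power $a^{p^m}$ is separable over $k$,
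and $K=F(a^{p^m})$ because $K/F$ is separable. Applying
Lemma~\ref{schur} to the minimal polynomial of $a$ over $k$, we get a
$k$-embedding $k(a)\to k_\pi$ for some $\pi$. As $K$ is algebraic over
$k(a)$, this extends to an embedding of $K$ into an algebraic closure
$\Omega$ of $k_\pi$. By (C), the $\pi$-adic absolute value extends to
$\Omega$; pull it back to $K$. It is nontrivial, as $0<|\pi|<1$.

The image of $a$ lies in $k_\pi$, so $a$ is a limit of elements of
$k\subseteq F$. The closure of $F$ in $K$ is therefore a subring
containing $F[a]=K$.
\end{proof}

\section{Maximal subgroups of $D^*$}\label{mainsec}

We can now prove the theorem stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be the center of $D$, let $n=\deg(D)\ge2$, and fix an
$F$-basis $b_1=1,b_2,\ldots,b_{n^2}$ of $D$. The field $F$ is not
algebraic over a finite field. For otherwise the structure constants
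of this basis would lie in a finite subfield $F_0$ of $F$. The subring
$\sum F_0b_i$ of $D$ would be commutative by (A), and then $D$ would
be commutative too.

Choose $K$ as in (B), and give it an absolute value for which $F$ is
dense in $K$, by Prop.~\ref{absvalue}. Identify $D\otimes_FK$ with
$M_n(K)$. Then
$$
D\ =\ \textstyle\sum Fb_i\quad\text{is dense in}\quad
\textstyle\sum Kb_i\ =\ M_n(K).
$$
Since $\GL_n(K)$ is open in $M_n(K)$, the group $D^*=D\cap\GL_n(K)$ is
dense in $\GL_n(K)$. By Prop.~\ref{gln}, $\GL_n(K)$ has an open
maximal subgroup $U$. By Lemma~\ref{dense}, $D^*\cap U$ is a maximal
subgroup of~$D^*$.
\end{proof}

The construction is quite explicit. We illustrate it in the case which
occupies Section~4 of \cite{HW}.

\begin{example}
Let $F$ be a euclidean field, that is, an ordered field whose positive
elements are squares. Let $\mQ=\oqt$ and $K=F(\iota)$, where
$\iota^2=-1$. Extend the $5$-adic absolute value of $\Q$ to $K$, using
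the Gauss norm on a transcendence basis and then (C). Since $X^2+1$
splits over $\Q_5$, the element $\iota$ is a limit of rational
numbers, so $F$ is dense in $K$. Hence $\Gamma=|F^*|$, and
$\Gamma=\Gamma^2$ because $F^*=\pm F^{*2}$. So we are in case (ii) of
Prop.~\ref{gln}. Embed $\mQ$ in $M_2(K)$ by
$$
a+b\qi+c\qj+d\qk\ \longmapsto\
\begin{pmatrix} a+b\iota & c+d\iota\\ -c+d\iota & a-b\iota
\end{pmatrix}.
$$
As $|2|=|\iota|=1$, the largest absolute value of an entry of this
matrix is $\max(|a|,|b|,|c|,|d|)$. An invertible matrix lies in
$U=K^*\GL_2(V)$ exactly when the absolute value of its determinant is
the square of the largest absolute value of an entry. Thus the nonzero
quaternions with
$$
|a^2+b^2+c^2+d^2|\ =\ \max(|a|,|b|,|c|,|d|)^2
$$
form a maximal subgroup of $\mQ^*$. It is not normal, since otherwise
its closure $U$ would be normal in $\GL_2(K)$. This recovers Th.~16 of
\cite{HW}.
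\end{example}

\begin{remark}
Th.~9 of \cite{HW} is a separate result, about algebras with no
{\it normal} maximal subgroup. Such algebras exist, and that theorem
is neither used nor superseded here. Likewise, Th.~\ref{main} says
nothing about whether algebras of prime degree are cyclic. It shows
that the existence of maximal subgroups does not depend on the answer.
\end{remark}

\end{document}
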